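\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\cost}{cost}

\title{Local Girth Choosability of Graphs on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A local girth list assignment gives at least five colours to each vertex in a triangle, at least four to each vertex in a 4-cycle, and at least three to every vertex. Postle and Smith-Roberge proved that planar graphs can be coloured from all such lists, unifying two theorems of Thomassen. We extend their theorem to every surface: a graph embedded in a surface of Euler genus $h$ is colourable from every local girth list assignment if its non-contractible cycles have length at least $C\log(h+1)$, for an absolute constant $C$. This is optimal up to the value of $C$. It follows from a linear bound on the size of critical graphs, which also gives a linear isoperimetric inequality for local girth list colouring, and shows that every graph of Euler genus $h$ becomes local girth choosable after the deletion of $O(h)$ vertices. The main step is a sharp inequality for the number of edges of a critical plane graph, with each edge weighted according to the girth of its ends.
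\end{abstract}

\section{Introduction}\label{sec:intro}

Planar graphs are 4-colourable \cite{AH77}, and triangle-free planar graphs are 3-colourable \cite{Gro59}. On other surfaces the number of colours needed grows with the genus. Since the work of Thomassen \cite{Tho93}, a central aim of the subject has been to show that this growth has a limited cause: a graph that looks planar at small scales should need about as few colours as a planar graph, and minimal obstructions to colouring should be small.

All our graphs are finite and simple, and $v(G)$ is the number of vertices of $G$. Surfaces are compact, connected and without boundary. The \emph{edge-width} of an embedded graph is the length of a shortest non-contractible cycle, and is infinite if there is none. We refer to \cite{MT01} for standard facts about embeddings. Our setting is list colouring, which is due to Vizing \cite{Viz76} and to Erd\H{o}s, Rubin and Taylor \cite{ERT79}.

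\begin{definition}
A \emph{list assignment} $L$ for $G$ gives each vertex $v$ a finite set $L(v)$ of colours. It is a \emph{$k$-list assignment} if all lists have size at least $k$. An \emph{$L$-colouring} is a proper colouring $\varphi$ with $\varphi(v)\in L(v)$ for every $v$. The graph $G$ is \emph{$k$-choosable} if it has an $L$-colouring for every $k$-list assignment $L$.
\end{definition}

Planar graphs of girth at least $\tau$ are $(8-\tau)$-choosable for each $\tau\in\{3,4,5\}$. The case $\tau=4$ follows from Euler's formula, and the other two are theorems of Thomassen \cite{Tho94,Tho95}. Odd cycles and constructions of Voigt \cite{Voi93,Voi95} show that none of the three list sizes can be lowered.

Each of these results has been carried to other surfaces. DeVos, Kawarabayashi and Mohar \cite{DKM08} proved that graphs of sufficiently large edge-width on a fixed surface are 5-choosable. Kawarabayashi and Thomassen \cite{KT12} proved that a graph of Euler genus $h$ becomes 5-choosable after $O(h)$ vertices are deleted. The strongest results are stated in terms of critical graphs.

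\begin{definition}
Let $R$ be a subgraph of $G$, and let $L$ be a list assignment for $G$. We say $G$ is \emph{$R$-critical} with respect to $L$ if, for every proper subgraph $G'$ of $G$ containing $R$, some $L$-colouring of $R$ extends to $G'$ but not to $G$. We say $G$ is \emph{$L$-critical} if it has no $L$-colouring but all its proper subgraphs have one.
\end{definition}

An $L$-critical graph is $R$-critical for every subgraph $R$, including the null graph. When $G$ is a plane graph with outer cycle $R$, a bound $v(G)=O(v(R))$ for $R$-critical graphs is called a \emph{linear isoperimetric inequality}. Such inequalities were proved by Dvo\v{r}\'ak and Kawarabayashi \cite{DK11} for $\tau=5$, and by Postle and Thomas \cite{PT16} for $\tau=3$. They are the starting point of the theory of \emph{hyperbolic families} of Postle and Thomas \cite{PT18}. That theory, with work of Postle \cite{Pos21} for $\tau=5$, leads to the following theorem. See \cite[Section 5]{Pos19} for this formulation.

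\begin{thm}[Postle and Thomas \cite{PT18}; Postle \cite{Pos21}]\label{thm:uniform}
There is a constant $\beta\ge1$ with the following property. Let $\tau\in\{3,4,5\}$, and let $G$ be a graph of girth at least $\tau$ embedded in a surface of Euler genus $h$. If $G$ is $R$-critical with respect to an $(8-\tau)$-list assignment, then $v(G)\le\beta(h+v(R))$.
\end{thm}

In all of these statements, a single triangle raises the list size of every vertex to five. Postle and Smith-Roberge \cite{PS22} showed that in the plane only the vertices of a short cycle need pay for it.

\begin{definition}
The \emph{girth} $g_G(v)$ of a vertex $v$ is the least length of a cycle of $G$ through $v$, and is infinite if there is no such cycle. A list assignment $L$ is a \emph{local girth list assignment} if $|L(v)|\ge\max\{8-g_G(v),3\}$ for all $v$. A graph is \emph{local girth choosable} if it has an $L$-colouring for every such $L$.
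\end{definition}

\begin{thm}[Postle and Smith-Roberge \cite{PS22}]\label{thm:planar}
Every planar graph is local girth choosable.
\end{thm}

Davies and Smith-Roberge \cite{DS25} strengthened Theorem~\ref{thm:planar} to correspondence colouring \cite{DP18} and to weak degeneracy \cite{BL23}, again for planar graphs. Postle and Smith-Roberge \cite{PS23a} proved linear isoperimetric inequalities for correspondence colouring, but with the same list size at every vertex. To our knowledge, Theorem~\ref{thm:planar} has not previously been extended to any surface other than the sphere. We extend it to all of them.

\begin{thm}\label{thm:width}
There is a constant $C$ such that every graph embedded in a surface of Euler genus $h$ with edge-width at least $C\log(h+1)$ is local girth choosable.
\end{thm}

The order of magnitude is best possible. There are $n$-vertex graphs of girth $\Omega(\log n)$ that are not 5-colourable \cite{Erd59}, and they embed with Euler genus at most $n^2$. We derive Theorem~\ref{thm:width} from our main result, a local girth counterpart of Theorem~\ref{thm:uniform}.

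\begin{thm}\label{thm:main}
There is a constant $\gamma\ge 1$ with the following property. Let $G$ be embedded in a surface of Euler genus $h$, and suppose $G$ is $R$-critical with respect to a local girth list assignment. If every cycle of $G-V(R)$ of length at most $\gamma$ bounds a closed disc disjoint from $R$, then
\[
v(G)\le\gamma\,(h+v(R)).
\]
\end{thm}

\begin{cor}\label{cor:main}
Let $\gamma$ be as in Theorem~\ref{thm:main}, and let $L$ be a local girth list assignment for $G$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{itm:disc} If $G$ is a plane graph, $R$ is a subgraph of its outer face boundary, and $G$ is $R$-critical with respect to $L$, then $v(G)\le\gamma\,v(R)$.
\item\label{itm:critical} If $G$ is $L$-critical and embedded in a surface of Euler genus $h$, then $v(G)\le\gamma h+\gamma^2p$, where $p$ is the largest number of disjoint non-contractible cycles of length at most $\gamma$. In particular, only finitely many projective-planar graphs are $L$-critical for some local girth list assignment $L$.
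\item\label{itm:delete} If $G$ is embedded in a surface of Euler genus $h$, then $G-X$ is local girth choosable for some set $X$ of at most $2\gamma h$ vertices.
\end{enumerate}
\end{cor}

Part~\ref{itm:disc} is the linear isoperimetric inequality for local girth list colouring, and part~\ref{itm:delete} is the local form of the theorem of Kawarabayashi and Thomassen.

To describe the proof, give each vertex the \emph{type} $\min\{g_G(v),5\}$, and give each edge the larger of the types of its ends. The edges of one type form a graph to which Theorem~\ref{thm:uniform} applies. This bounds $v(G)$ in terms of the number of \emph{mixed} vertices, where edges of different types meet. The difficulty is that the types may be interleaved throughout the graph, so that a positive proportion of the vertices could be mixed. To exclude this, give an edge of type $\tau$ the weight $1-2/\tau$. By Euler's formula, the total weight is at most $v(G)+h$, less a fixed amount for each mixed vertex. We show that in a critical graph the total weight is nearly $v(G)$, so that few vertices are mixed. The lower bound must match Euler's formula exactly for all three types at once. It comes from a potential inequality for plane graphs, Theorem~\ref{thm:inductive}.

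That inequality draws on several earlier ideas. Its proof follows the potential method of Kostochka and Yancey \cite{KY14}, and the potential is a weighted form of the \emph{deficiency} used in \cite{PT16,Pos21}. Two devices come from Postle's treatment of girth five \cite{Pos21}. One is a discount on edges to precoloured vertices. The other is to colour all adjacent pairs of vertices with two colours and then examine the short paths that can join them. Choosing a colour that is absent from a neighbour's list is the saving operation of weak degeneracy \cite{BL23,DS25}. We also use Theorem~\ref{thm:uniform} and the inductive form of Theorem~\ref{thm:planar} as they stand, and do not reprove either. What is new is a single potential that is compatible with all three types, together with the reduction to Theorem~\ref{thm:uniform} that it permits.

The existence of one colouring implies the existence of many. The argument used for planar graphs in \cite{PS23b} gives the following, so the graphs in Theorem~\ref{thm:width} have exponentially many $L$-colourings on each fixed surface.

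\begin{prop}\label{prop:count}
Let $G$ be embedded in a surface of Euler genus $h$, and let $L$ be a local girth list assignment. If $G$ has an $L$-colouring, then it has at least $5^{(v(G)-9h)/12}$ of them.
\end{prop}

Our results have two limitations. First, they concern list colouring only. We need a planar theorem in which all outer vertices of girth three may have just three colours, and the inductive theorem of \cite{DS25} allows this only on an independent set. Second, we do not remove the hypothesis on short cycles from Theorem~\ref{thm:main}. Thus we do not show that every surface carries only finitely many critical graphs. We expect both limitations to be removable.

\begin{conj}
Theorem~\ref{thm:main} holds without the hypothesis on cycles of length at most $\gamma$, and it does so also for correspondence colouring.
\end{conj}

\section{Preliminaries}\label{sec:prelim}

For a plane graph $G$, we write $\delta G$ for the boundary of its outer face. For $X\subseteq V(G)$, we write $E(X)$ for the set of edges with both ends in $X$. If $\varphi$ is an $L$-colouring of $G[Z]$ and $v\notin Z$, we put
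\[
L^\varphi(v)=L(v)\setminus\{\varphi(u):u\in N(v)\cap Z\}.
\]
Lists may be empty. We use the following strengthening of Theorem~\ref{thm:planar}, which is \cite[Theorem 1.13]{PS22} with no precoloured vertices.

\begin{thm}[Postle and Smith-Roberge \cite{PS22}]\label{thm:PS}
Let $G$ be a plane graph, and let $A\subseteq V(\delta G)$ be an independent set of vertices of girth at least five. Suppose that $|L(v)|=2$ for $v\in A$, that $|L(v)|\ge3$ for $v\in V(\delta G)\setminus A$, and that $|L(v)|\ge\max\{8-g_G(v),3\}$ for $v\notin V(\delta G)$. Then $G$ has an $L$-colouring.
\end{thm}

The girth of a vertex can increase when we pass to a subgraph. We want weights to stay fixed, so we record a lower bound on the girth instead of the girth itself.

\begin{definition}
A \emph{type function} for $G$ is a map $t:V(G)\to\{3,4,5\}$ with $t(v)\le g_G(v)$ for all $v$. The \emph{type} of an edge $uv$ is $t(uv)=\max\{t(u),t(v)\}$, and the \emph{weight} of an edge $e$ is
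\[
c(e)=30\left(1-\frac{2}{t(e)}\right).
\]
For a set $F$ of edges, $c(F)$ is the sum of their weights. A vertex is \emph{mixed} if it is incident with edges of two different types.
\end{definition}

Edges of types $3$, $4$ and $5$ have weights $10$, $15$ and $18$, respectively. Every cycle through an edge $e$ has length at least $t(e)$.

\begin{definition}\label{def:canvas}
A \emph{canvas} is a triple $K=(G,t,L)$, where $G$ is a plane graph and
\begin{enumerate}[label=\textup{(C\arabic*)},itemsep=0pt]
\item $t$ is a type function for $G$,
\item $L$ is a list assignment with $|L(v)|\le 8-t(v)$ for all $v$, and
\item the \emph{deficit} $d(v)=8-t(v)-|L(v)|$ is zero for all $v\notin V(\delta G)$.
\end{enumerate}
The canvas is \emph{critical} if $G$ has no $L$-colouring but every proper induced subgraph of $G$ has one.
\end{definition}

Restricting a canvas to an induced subgraph gives a canvas, so every canvas without an $L$-colouring contains a critical one. The last part of the next observation follows from Theorem~\ref{thm:PS}, and the others are immediate.

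\begin{obs}\label{obs:critical}
If $(G,t,L)$ is a critical canvas, then $G$ is connected, $\deg(v)\ge|L(v)|$ for every vertex $v$, and some vertex has positive deficit.
\end{obs}

\begin{definition}
A set $Z$ of vertices of a plane graph $G$ is \emph{anchored} if every component of $G[Z]$ contains a vertex of $\delta G$.
\end{definition}

If $Z$ is anchored, then $Z$ and all edges incident with it lie in the outer face of $G-Z$. This gives the following.

\begin{obs}\label{obs:anchored}
If $Z$ is anchored in $G$, then every bounded face of $G-Z$ is a bounded face of $G$, and every vertex of $G-Z$ with a neighbour in $Z$ lies in $\delta(G-Z)$. Hence if $(G,t,L)$ is a canvas and $\varphi$ is an $L$-colouring of $G[Z]$, then $(G-Z,t,L^\varphi)$ is a canvas.
\end{obs}

\begin{definition}\label{def:potential}
Let $K=(G,t,L)$ be a canvas. Let $\lambda(v)$ be $10$, $13$ or $16$ according as $t(v)$ is $3$, $4$ or $5$. The \emph{weight} of a vertex $v$ is $w(v)=30-\lambda(v)d(v)$, and the \emph{potential} of $K$ is
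\[
\rho(K)=\sum_{v\in V(G)}w(v)-c(E(G)).
\]
\end{definition}

Thus $\lambda(v)$ is the price of one colour at $v$, and $\lambda(v)\le c(e)$ for every edge $e$ incident with $v$. The vertex weights are as follows.
\[
\begin{array}{c|rrrrrr}
|L(v)| & 0&1&2&3&4&5\\ \hline
t(v)=3 & -20&-10&0&10&20&30\\
t(v)=4 & -22&-9&4&17&30&\\
t(v)=5 & -18&-2&14&30&&
\end{array}
\]
We can now state the theorem that we prove by induction.

\begin{thm}\label{thm:inductive}
Every critical canvas $K$ satisfies $\rho(K)\le-18$.
\end{thm}

Equality holds for a single vertex of type $5$ with an empty list. In Section~\ref{sec:deduce} we derive the results of the introduction from Theorem~\ref{thm:inductive}. Its proof occupies Sections~\ref{sec:properties} and~\ref{sec:pairs}.

\section{Deducing the main results from Theorem~\ref{thm:inductive}}\label{sec:deduce}

\subsection{Two bounds on the total edge weight}

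We begin with the upper bound, which does not involve colouring.

\begin{lemma}\label{lem:euler}
Let $G$ be embedded in a surface of Euler genus $h$, let $t$ be a type function for $G$, and let $M$ be the set of mixed vertices. Then
\[
c(E(G))\le30\,(v(G)+h)-\tfrac34|M|.
\]
\end{lemma}

\begin{proof}
Euler genus is additive over components, so we may assume that $G$ is connected. If $G$ is a tree, then $c(E(G))\le18\,v(G)$ and we are done. Otherwise take an embedding of least Euler genus. It is cellular; let $f$ be its number of faces. Since $G$ is simple and is not a path, every facial walk of length at most four is a cycle. Hence the length of a facial walk $W$ is at least the largest type $\tau$ of an edge of $W$.

An \emph{angle} of $W$ is an occurrence of two consecutive edges $e,e'$ of $W$. Counting edges with multiplicity, we have
\[
\sum_{e\in W}\frac1{t(e)}\ \ge\ 1+\sum_{\text{angles }(e,e')}\left(\frac1{2t(e)}+\frac1{2t(e')}-\frac1\tau\right).
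\]
Each term of the last sum is nonnegative, and is at least $\frac12(\frac14-\frac15)=\frac1{40}$ if $t(e)\ne t(e')$. There is such an angle at every mixed vertex. Summing over all faces gives $\sum_e 2/t(e)\ge f+|M|/40$. Therefore
\[
c(E(G))\le30\,(|E(G)|-f)-\tfrac34|M|,
\]
and $|E(G)|-f\le v(G)+h-2$ by Euler's formula.
\end{proof}

For the rest of this subsection, $G$ is embedded in a surface $\Sigma$ and is $R$-critical with respect to a local girth list assignment $L$. We use the type function $t(v)=\min\{g_G(v),5\}$, so that $|L(v)|\ge8-t(v)$ for all $v$.

\begin{definition}
A set $X\subseteq V(G)\setminus V(R)$ is a \emph{patch} if $G[X]$ lies in an open disc $\Delta\subseteq\Sigma$ such that, when $\Delta$ is identified with the plane, no bounded face of $G[X]$ contains a vertex of $G$.
\end{definition}

In a patch $X$, every vertex with a neighbour outside $X$ lies in $\delta(G[X])$.

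\begin{lemma}\label{lem:patch}
If $X$ is a patch, then the edges of $G$ with at least one end in $X$ have total weight at least $30|X|$.
\end{lemma}

\begin{proof}
We use induction on $|X|$, the empty case being trivial. If $X\ne\emptyset$, then $G-X$ is a proper subgraph containing $R$. So some $L$-colouring $\varphi$ of $G-X$ does not extend to $G$. For $v\in X$, choose $L'(v)\subseteq L^\varphi(v)$ of size $\min\{|L^\varphi(v)|,8-t(v)\}$. Then $(G[X],t,L')$ is a canvas with no $L'$-colouring, and its deficits satisfy $d(v)\le|N(v)\setminus X|$.

Choose $Y\subseteq X$ such that $(G[Y],t,L')$ is critical, and let $F$ be the set of edges between $Y$ and $V(G)\setminus X$. By Theorem~\ref{thm:inductive},
\[
c(E(Y))+c(F)\ \ge\ c(E(Y))+\sum_{v\in Y}\lambda(v)d(v)\ \ge\ 30|Y|.
\]
By Observation~\ref{obs:critical}, $Y$ is nonempty and anchored in $G[X]$. So $X\setminus Y$ is a patch by Observation~\ref{obs:anchored}. No edge of $E(Y)\cup F$ has an end in $X\setminus Y$, and the result follows by induction.
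\end{proof}

\begin{lemma}\label{lem:lower}
Suppose that $\Sigma$ is not the sphere or that $R$ is not null. Let $V(R)\subseteq S\subseteq V(G)$, and suppose every cycle of $G-S$ bounds a closed disc disjoint from $R$. Then $c(E(G))\ge30\,(v(G)-|S|)$.
\end{lemma}

\begin{proof}
By the first assumption, each cycle of $G-S$ bounds exactly one closed disc disjoint from $R$. For a component $J$ of $G-S$, let $\overline J$ be the union of $J$ and these discs, taken over all cycles of $J$. Let $X_J$ be the set of vertices of $G$ in $\overline J$.

A connected graph whose cycles are all contractible lies in an open disc. Choose such a disc $\Delta$ for $J$; on the sphere, take $\Delta$ to be the complement of a vertex of $R$. Then $\overline J$ consists of $J$ and its bounded faces in $\Delta$. The subgraph $J$ is induced, and every edge incident with a vertex of $X_J\setminus V(J)$ lies in $\overline J$. So $G[X_J]$ and its bounded faces lie in $\overline J$, and $X_J$ is a patch.

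Let $J$ and $J'$ be distinct components. If $J'$ meets $\overline J$, then $J'$ lies in a bounded face of $J$. That face is an open disc disjoint from $R$, so it contains $\overline{J'}$. The same holds with $J$ and $J'$ exchanged. If neither happens, then the connected set $\overline J$ avoids the frontier of $\overline{J'}$ and is not contained in $\overline{J'}$, so the two sets are disjoint.

Consider now the components $J$ for which $\overline J$ is maximal under inclusion. Their patches $X_J$ are disjoint and cover $V(G)\setminus S$. An edge between two of these patches $X_J$ and $X_{J'}$ would have its ends in $J$ and $J'$, so there is no such edge. Summing Lemma~\ref{lem:patch} over these patches completes the proof.
\end{proof}

\subsection{Bounding critical graphs}

We need two separator theorems. An $n$-vertex graph of Euler genus $h$ can be made planar by deleting $O(\sqrt{hn})$ vertices \cite{DV95}. An $n$-vertex planar graph can be broken into components with at most $r$ vertices by deleting $O(n/\sqrt r)$ vertices \cite{LT80}. Together with the inequality of arithmetic and geometric means, they give the following.

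\begin{lemma}\label{lem:separator}
For every $\varepsilon>0$ there is an integer $r$ such that every graph $G$ embedded in a surface of Euler genus $h$ has a set of at most $\varepsilon\,v(G)+rh$ vertices whose deletion leaves components with at most $r$ vertices each.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta$ be as in Theorem~\ref{thm:uniform}, and let $r$ be given by Lemma~\ref{lem:separator} for $\varepsilon=1/(240\beta)$. Put $\gamma=2+6\beta(41+40r)$, so that $\gamma\ge r$.

Let $L$ be the list assignment, let $t(v)=\min\{g_G(v),5\}$, and let $M$ be the set of mixed vertices. If $h=0$ and $R$ is null, then $G$ is null by Theorem~\ref{thm:planar}. So we may assume that this is not the case.

Let $S$ be the union of $V(R)$ and the set given by Lemma~\ref{lem:separator}. Every cycle of $G-S$ has length at most $r$, so Lemma~\ref{lem:lower} applies. Comparing it with Lemma~\ref{lem:euler} gives
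\begin{equation}\label{eq:mixed}
|M|\le40\,(h+|S|)\le40\,\bigl((r+1)h+v(R)+\varepsilon\,v(G)\bigr).
\end{equation}

Fix $\tau\in\{3,4,5\}$. Let $G_\tau$ consist of the edges of type $\tau$ and their ends. It has girth at least $\tau$. Its vertices have type at most $\tau$, so their lists have size at least $8-\tau$. Let $H_\tau$ consist of $R$ together with the edges of the other two types and their ends, and let $R_\tau=G_\tau\cap H_\tau$. Then $V(R_\tau)\subseteq V(R)\cup M$. By criticality every isolated vertex of $G$ lies in $R$, so $G=G_\tau\cup H_\tau$.

We check that $G_\tau$ is $R_\tau$-critical. Let $G'$ be a proper subgraph of $G_\tau$ containing $R_\tau$. Then $G'\cup H_\tau$ is a proper subgraph of $G$ containing $R$. So it has an $L$-colouring $\psi$ whose restriction to $R$ does not extend to $G$. The restriction of $\psi$ to $R_\tau$ extends to $G'$. It does not extend to $G_\tau$, since such an extension would combine with $\psi$ on $H_\tau$ to colour $G$.

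Theorem~\ref{thm:uniform} now gives $v(G_\tau)\le\beta(h+v(R)+|M|)$. Every vertex of $G$ lies in $R$ or in some $G_\tau$, so by \eqref{eq:mixed},
\[
v(G)\ \le\ v(R)+3\beta\,(h+v(R)+|M|)\ \le\ \tfrac12\gamma\,(h+v(R))+120\beta\varepsilon\,v(G).
\]
Since $120\beta\varepsilon=\frac12$, the theorem follows.
\end{proof}

\subsection{Consequences}

Let $G'$ be a connected subgraph of a graph $G$ embedded in a surface of Euler genus $h$. Replacing the faces of $G'$ by discs, one for each boundary walk, gives the \emph{induced cellular embedding} of $G'$. Let $h'$ be its Euler genus. We use the standard facts that contractible cycles of $G'$ remain contractible in this embedding, that $h'\le h$, and that $G-V(G')$ has Euler genus at most $h-h'$.

\begin{lemma}\label{lem:small}
Let $G$ be an embedded graph of edge-width greater than $\gamma$ that is not local girth choosable. Then $G$ has a connected subgraph $G'$ whose induced cellular embedding has Euler genus $h'\ge1$, with $v(G')\le\gamma h'$.
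\end{lemma}

\begin{proof}
Take a local girth list assignment $L$ from which $G$ cannot be coloured, and let $G'$ be an $L$-critical subgraph. Then $G'$ is connected, and $L$ is a local girth list assignment for it. Apply Theorem~\ref{thm:main}, with $R$ null, to the induced cellular embedding. This gives $1\le v(G')\le\gamma h'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
By Theorem~\ref{thm:planar} we may assume that $h\ge1$. Taking $C$ large, we may also assume that the edge-width exceeds $\gamma$. Suppose $G$ is not local girth choosable. Let $G'$ and $h'$ be as in Lemma~\ref{lem:small}, and put $n=v(G')$.

In the induced cellular embedding of $G'$, delete the edges that correspond to a spanning tree of the dual. The resulting spanning subgraph $H$ has one face and $n+h'-1$ edges. Its cycles are non-separating, so they are non-contractible in the original embedding.

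If $h'=1$, then $H$ has a cycle of length at most $n\le\gamma$, a contradiction. If $h'\ge2$, then $H$ has average degree at least $2+h'/n\ge2+1/\gamma$. By the Moore bound for irregular graphs \cite{AHL02}, the girth $k$ of $H$ satisfies
\[
(1+1/\gamma)^{(k-3)/2}\le n\le\gamma h.
\]
Hence $k<C\log(h+1)$ if $C$ is large enough, again a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In~\ref{itm:disc}, every cycle of $G-V(R)$ bounds a disc in the plane that is disjoint from $R$. So Theorem~\ref{thm:main} applies with $h=0$.

For~\ref{itm:critical}, let $R$ be the union of $p$ disjoint non-contractible cycles of length at most $\gamma$. Every cycle of $G-V(R)$ of length at most $\gamma$ bounds a disc. This disc contains no non-contractible cycle, so it is disjoint from $R$, and Theorem~\ref{thm:main} applies. In the projective plane any two non-contractible cycles meet, so $p\le1$.

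For~\ref{itm:delete}, put $F(0)=0$ and $F(h)=\gamma(2h-1)$ for $h\ge1$. We show by induction on $h$ that $F(h)$ vertices suffice. The case $h=0$ is Theorem~\ref{thm:planar}. Suppose first that $G$ has a non-contractible cycle of length at most $\gamma$, and delete its vertices. If the cycle is non-separating, the remaining graph has Euler genus at most $h-1$, and $\gamma+F(h-1)\le F(h)$. If it is separating, the remaining graph is a disjoint union of graphs embedded in surfaces of Euler genera $h_1,h_2\ge1$ with $h_1+h_2=h$, and $\gamma+F(h_1)+F(h_2)=F(h)$.

If there is no such cycle and $G$ is not local girth choosable, delete the vertices of the subgraph $G'$ given by Lemma~\ref{lem:small}. The remaining graph has Euler genus at most $h-h'$, and $\gamma h'+F(h-h')\le F(h)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
We use a consequence of the Alon--F\"uredi theorem \cite{AF93} given in \cite{BGGSZ22}. Suppose a polynomial of degree $D$ is not identically zero on $B_1\times\dots\times B_n$. Put $q=\max_i|B_i|$ and $\sigma=\sum_i(|B_i|-1)$. If $q\ge2$ and $\sigma\ge D$, then the polynomial is nonzero at $q^{(\sigma-D)/(q-1)}$ or more points of this grid.

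We may assume that $v(G)>9h$. Let $t(v)=\min\{g_G(v),5\}$, and shrink each list to size $8-t(v)$ while retaining one colouring. Let $n_\tau$ and $e_\tau$ be the numbers of vertices and edges of type $\tau$. Applying Lemma~\ref{lem:euler} to the subgraphs induced by the vertices of type at most $3$, $4$ and $5$ gives
\[
10e_3\le30(n_3+h),\qquad 10e_3+15e_4\le30(n_3+n_4+h),\qquad 10e_3+15e_4+18e_5\le30(v(G)+h).
\]
Adding these with coefficients $\frac1{30}$, $\frac1{90}$ and $\frac1{18}$ gives $|E(G)|\le3n_3+2n_4+\frac53n_5+3h$. Now regard the colours as real numbers and apply the result above to $\prod_{uv\in E(G)}(x_u-x_v)$. Here $\sigma=4n_3+3n_4+2n_5$, so $\sigma-D\ge v(G)/3-3h$. As $3\le q\le5$, we have $q^{1/(q-1)}\ge5^{1/4}$, and the bound follows.
\end{proof}

\section{Properties of a minimum counterexample to Theorem~\ref{thm:inductive}}\label{sec:properties}

From now on, $K=(G,t,L)$ is a critical canvas with $\rho(K)>-18$, chosen with $v(G)$ as small as possible. We write $V=V(G)$. A vertex with an empty list has weight at most $-18$, so $v(G)\ge2$.

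\subsection{The cost of colouring a set}

When we colour and delete a vertex $u$, each edge $uv$ disappears and $v$ loses at most one colour. This motivates the following definition.

\begin{definition}
For an edge $uv$, the \emph{rebate} from $u$ to $v$ is $b(u,v)=c(uv)-\lambda(v)$. The \emph{cost} of a set $Z\subseteq V$ is
\[
\cost(Z)=\sum_{u\in Z}w(u)-c(E(Z))-\sum_{u\in Z}\ \sum_{v\in N(u)\setminus Z}b(u,v).
\]
\end{definition}

In particular $\cost(V)=\rho(K)$. The rebates are
\[
\begin{array}{c|ccc}
b(u,v)& t(v)=3&t(v)=4&t(v)=5\\ \hline
t(u)=3&0&2&2\\
t(u)=4&5&2&2\\
t(u)=5&8&5&2
\end{array}
\]
so every rebate is nonnegative, and is at least $2$ unless both ends have type $3$. Writing $c(uv)=b(u,v)+\lambda(v)$ for each edge with $u\in Z$ and $v\in Y$, we see that disjoint sets $Z,Y\subseteq V$ satisfy
\begin{equation}\label{eq:add}
\cost(Z\cup Y)=\cost(Z)+\sum_{v\in Y}\bigl(w(v)-\lambda(v)|N(v)\cap Z|\bigr)-c(E(Y))-\sum_{u\in Y}\ \sum_{v\in N(u)\setminus(Z\cup Y)}b(u,v).
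\end{equation}

\begin{definition}
An $L$-colouring $\varphi$ of $G[Z]$ \emph{saves} a vertex $v\notin Z$ if $|L^\varphi(v)|>|L(v)|-|N(v)\cap Z|$.
\end{definition}

The next lemma is the only place where the minimality of $K$ is used directly.

\begin{lemma}\label{lem:step}
Let $Z\ne V$ be a nonempty anchored set, and let $\varphi$ be an $L$-colouring of $G[Z]$. Then there is a nonempty set $Y\subseteq V\setminus Z$ such that $(G[Y],t,L^\varphi)$ is a critical canvas, $Z\cup Y$ is anchored, and
\[
\cost(Z\cup Y)\ \le\ \cost(Z)-18-\sum_{\substack{v\in Y\\ \varphi\text{ saves }v}}\lambda(v)-\sum_{u\in Y}\ \sum_{v\in N(u)\setminus(Z\cup Y)}b(u,v).
\]
\end{lemma}

\begin{proof}
By Observation~\ref{obs:anchored}, $(G-Z,t,L^\varphi)$ is a canvas. It has no $L^\varphi$-colouring, so it contains a critical canvas $K'=(G[Y],t,L^\varphi)$. By Observation~\ref{obs:critical}, $G[Y]$ is connected and has a vertex of positive deficit in $K'$. This vertex lies in $\delta G$ or has a neighbour in $Z$, so $Z\cup Y$ is anchored.

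The weight in $K'$ of a vertex $v\in Y$ is at least $w(v)-\lambda(v)|N(v)\cap Z|$, and exceeds this by at least $\lambda(v)$ if $\varphi$ saves $v$. By minimality $\rho(K')\le-18$, and the inequality follows from \eqref{eq:add}.
\end{proof}

\begin{lemma}\label{lem:gap}
Every nonempty anchored set $Z$ has $\cost(Z)>-18$. If $Z\ne V$, then $\cost(Z)>0$.
\end{lemma}

\begin{proof}
We use induction on $|V\setminus Z|$. For $Z=V$ the claim is that $\rho(K)>-18$. If $Z\ne V$, then $G[Z]$ has an $L$-colouring because $K$ is critical. With $Y$ as in Lemma~\ref{lem:step}, induction gives $\cost(Z)\ge\cost(Z\cup Y)+18>0$.
\end{proof}

A set that can be coloured so as to save a vertex must cost more.

\begin{lemma}\label{lem:save}
Let $Z$ be a nonempty anchored set, and suppose some $L$-colouring $\varphi$ of $G[Z]$ saves a vertex $v$. Then $\cost(Z)>\lambda(v)$. If moreover $\deg(v)=|L(v)|$, then $\cost(Z)>18$.
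\end{lemma}

\begin{proof}
Take $Y$ from Lemma~\ref{lem:step}, and apply Lemma~\ref{lem:gap} to $Z\cup Y$. If $v\in Y$, then
\[
-18<\cost(Z\cup Y)\le\cost(Z)-18-\lambda(v).
\]
If $v\notin Y$, then $Z\cup Y\ne V$, and so $0<\cost(Z\cup Y)\le\cost(Z)-18$. As $\lambda(v)\le16$, the first assertion holds in both cases.

If $\deg(v)=|L(v)|$, then $|L^\varphi(v)|$ exceeds the degree of $v$ in $G-Z$. So $v\notin Y$ by Observation~\ref{obs:critical}, and the second case applies.
\end{proof}

\subsection{Vertices with short lists}

\begin{lemma}\label{lem:lists}
Every vertex of type $3$ or $4$ has at least three colours, and every vertex of type $5$ has at least two.
\end{lemma}

\begin{proof}
A vertex $v$ with fewer colours has positive deficit, so $\{v\}$ is anchored. Since $v(G)\ge2$, Lemma~\ref{lem:gap} gives $w(v)\ge\cost(\{v\})>0$. By the table of weights, $v$ has type $4$ and two colours. But then $\deg(v)\ge2$ and $\cost(\{v\})\le4-2\cdot2=0$, a contradiction.
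\end{proof}

Let $A$ be the set of vertices with exactly two colours. Each of them has type $5$, has weight $14$, has degree at least two, and lies in $\delta G$. If $A$ were independent, then $G$ would be $L$-colourable by Theorem~\ref{thm:PS}. It remains to deal with the edges that $A$ induces.

\section{Handling the edges in $G[A]$}\label{sec:pairs}

We show that the edges of $G[A]$ form a matching, and that Theorem~\ref{thm:PS} applies once all of their ends have been coloured. We use repeatedly that no vertex of $A$ lies in a cycle of length three or four.

\begin{lemma}\label{lem:lowpair}
Every edge of $G[A]$ has an end of degree at least three in $G$.
\end{lemma}

\begin{proof}
Suppose $p_1,p_2\in A$ are adjacent and both have degree two. Put $P=\{p_1,p_2\}$, and let $u_i$ be the neighbour of $p_i$ outside $P$. The vertices $u_1$ and $u_2$ are distinct and non-adjacent. By Lemma~\ref{lem:gap},
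\[
0<\cost(P)=10-b(p_1,u_1)-b(p_2,u_2),
\]
so neither $u_1$ nor $u_2$ has type $3$.

Suppose that $u_1,u_2\in A$. Each has a neighbour outside $P\cup\{u_1,u_2\}$. This set is therefore a proper anchored subset of $V$ of cost at most $4\cdot14-3\cdot18-2\cdot2<0$, contrary to Lemma~\ref{lem:gap}. By symmetry we may assume that $|L(u_2)|\ge3$.

As $p_2$ lies in $\delta G$ and has degree two, $u_2$ also lies in $\delta G$. So $\{u_2\}$ is anchored, and $\cost(\{u_2\})\le30-2\cdot3=24$. Give $u_2$ a colour $\varphi(u_2)\in L(u_2)\setminus L(p_2)$, take $Y$ from Lemma~\ref{lem:step}, and put $U=Y\cup\{u_2\}$. Both $p_1$ and $p_2$ keep two colours. The vertex $p_2$ has only one neighbour in $G-u_2$, so $p_2\notin Y$ by Observation~\ref{obs:critical}. Then $p_1$ has at most one neighbour in $Y$, so $p_1\notin Y$ as well. The set $U\cup P$ is anchored, and we bound its cost using \eqref{eq:add}.

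\textbf{Case 1.} Suppose $u_1\in Y$. Lemma~\ref{lem:step} gives $\cost(U)\le24-18-b(u_1,p_1)=4$. Each of $p_1$ and $p_2$ has one neighbour in $U$, so
\[
\cost(U\cup P)\le4+2(14-16)-18=-18.
\]
This contradicts Lemma~\ref{lem:gap}.

\textbf{Case 2.} Suppose $u_1\notin Y$. Then $U\cup P\ne V$. Lemma~\ref{lem:step} gives $\cost(U)\le6$, so
\[
\cost(U\cup P)\le6+14+(14-16)-18-b(p_1,u_1)<0.
\]
This again contradicts Lemma~\ref{lem:gap}.
\end{proof}

\begin{lemma}\label{lem:matching}
Every component of $G[A]$ has at most two vertices.
\end{lemma}

\begin{proof}
Otherwise some three vertices of $A$ induce a path. By Lemma~\ref{lem:lowpair} their degrees sum to at least seven, so at least three edges join them to the rest of $G$. Their cost is then at most $3\cdot14-2\cdot18-3\cdot2=0$, contrary to Lemma~\ref{lem:gap}.
\end{proof}

A \emph{pair} is the vertex set of a two-vertex component of $G[A]$. By Lemma~\ref{lem:lowpair}, at least three edges leave each pair $P$, so
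\begin{equation}\label{eq:pair}
\cost(P)\le2\cdot14-18-3\cdot2=4.
\end{equation}
Let $B$ be the set of vertices that lie in no pair but have a neighbour in one. Since pairs are components of $G[A]$, the sets $A$ and $B$ are disjoint.

\begin{lemma}\label{lem:B}
Every vertex $v\in B$ has type $4$ or $5$, has deficit zero, and has exactly one neighbour in $A$.
\end{lemma}

\begin{proof}
Let $P=\{p_1,p_2\}$ be a pair with $vp_1\in E(G)$. Then $vp_2\notin E(G)$. If $v$ has type $3$, then $b(p_1,v)=8$ and $\cost(P)\le10-8-2\cdot2<0$, contrary to Lemma~\ref{lem:gap}. So $v$ has type $4$ or $5$.

Suppose $v$ has positive deficit. Since $v\notin A$, Lemma~\ref{lem:lists} shows that $v$ has type $4$ and three colours. Then $\{v\}$ is anchored and has cost at most $17-2\cdot3=11$. A colour in $L(v)\setminus L(p_1)$ saves $p_1$. As $\lambda(p_1)=16$, this contradicts Lemma~\ref{lem:save}.

Finally, suppose $v$ has a neighbour $a\in A\setminus P$. The set $Z=P\cup\{v\}$ is anchored. By \eqref{eq:add} and \eqref{eq:pair},
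\[
\cost(Z)\le4+30-\lambda(v)-2(\deg(v)-1).
\]
If $v$ has type $4$, then $\deg(v)\ge4$ and this is at most $15$. If $v$ has type $5$, then $\deg(v)\ge3$ and it is at most $14$. Give $v$ a colour in $L(v)\setminus L(a)$, and then colour $p_1$ and $p_2$ greedily in that order. This saves $a$. As $\lambda(a)=16$, we again contradict Lemma~\ref{lem:save}.
\end{proof}

\begin{lemma}\label{lem:BB}
No two vertices of type $5$ in $B$ are adjacent.
\end{lemma}

\begin{proof}
Suppose $v,v'\in B$ are adjacent and have type $5$. By Lemma~\ref{lem:B}, each has three colours and exactly one neighbour in $A$. Let $P$ and $P'$ be the pairs containing these neighbours of $v$ and $v'$, respectively. Then $P\ne P'$, since otherwise $v$ lies in a cycle of length at most four. There is no edge between $P$ and $P'$. The set $Z=P\cup P'\cup\{v\}$ is anchored, and by \eqref{eq:add} and \eqref{eq:pair},
\begin{equation}\label{eq:last}
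\cost(Z)\le4+4+(30-16)-2(\deg(v)-1)=24-2\deg(v).
\end{equation}

Colour $P'$ first, and choose two colours of $L(v')$ that differ from the colour of its neighbour in $P'$. Give $v$ a colour different from both of them. Then colour $P$ greedily, starting with the neighbour of $v$. The vertex $v'$ has two neighbours in $Z$ and keeps at least two of its three colours, so it is saved.

By Lemma~\ref{lem:save} we have $\cost(Z)>16$, and so $\deg(v)=3$ by \eqref{eq:last}. Exchanging the roles of $v$ and $v'$ shows that $\deg(v')=3=|L(v')|$. The second part of Lemma~\ref{lem:save} now gives $\cost(Z)>18$, contradicting \eqref{eq:last}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inductive}]
Let $Z$ be the union of all pairs. It is anchored and induces a matching, so $G[Z]$ has an $L$-colouring $\varphi$. By Observation~\ref{obs:anchored}, $(G-Z,t,L^\varphi)$ is a canvas.

Only vertices of $B$ lose colours, and by Lemma~\ref{lem:B} each loses at most one. Those of type $4$ keep at least three colours, and those of type $5$ keep at least two. Hence every vertex of $G-Z$ has at least two colours, and each vertex with exactly two lies in
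\[
A'=(A\setminus Z)\cup\{v\in B:t(v)=5\}.
\]
All vertices of $A'$ have type $5$. There is no edge within $A\setminus Z$ by Lemma~\ref{lem:matching}, none between $A\setminus Z$ and $B$ by Lemma~\ref{lem:B}, and none within $A'\cap B$ by Lemma~\ref{lem:BB}. So $A'$ is independent.

The vertices with exactly two colours have positive deficit, and so lie in $\delta(G-Z)$. Theorem~\ref{thm:PS} therefore gives an $L^\varphi$-colouring of $G-Z$. Together with $\varphi$, it is an $L$-colouring of $G$. This contradicts the criticality of $K$ and completes the proof.
\end{proof}

\end{document}
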